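\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newenvironment{remark}{\medskip\noindent\textbf{Remark:}\hspace{1em}}{\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
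\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Symplectic and spinor gauge groups at the prime 2]{Homotopy types of symplectic and spinor gauge groups over 4-manifolds at the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $Sp(r)$, $Spin(2r+1)$ or $Spin(2r+2)$. We prove that over any fixed orientable, smooth, closed 4-manifold the number of 2-local homotopy types of $G$-gauge groups tends to infinity with $r$. The main step is to show that the 2-primary order of the Samelson product $S^3\wedge G\to G$, divided by the 2-primary part of $r$, tends to infinity. In particular, the order for $Sp(r)$ differs from $4r(2r+1)$ for all large $r$, which settles a question left open by Kishimoto and Kono, and no greatest common divisor with a polynomial in $r$ classifies these gauge groups. The proof uses equivariant norms and the Segal conjecture for quaternion and dihedral groups.
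\end{abstract}

\maketitle

\section{Introduction}

The gauge group of a principal $G$-bundle is the topological group of its automorphisms that cover the identity of the base. Throughout, the base $M$ is a connected, closed, orientable, smooth 4-manifold, and $G$ is compact, simple and simply-connected. The bundles are then indexed by an integer $t$, and their gauge groups are written $\G_t(M)$. These fall into finitely many homotopy types by a theorem of Crabb and Sutherland \cite{CS}, and the central problem of the subject is to enumerate the types. For many $M$, decompositions due to Theriault \cite{Th1} and So \cite{So} reduce the problem to $S^4$ or $\C\PP^2$. Over $S^4$ it is governed by the Samelson product
\[
\langle\epsilon,1_G\rangle:S^3\wedge G\longrightarrow G,
\]
where $\epsilon$ generates $\pi_3(G)$, because $\G_t(S^4)$ is the homotopy fiber of the adjoint of $t\langle\epsilon,1_G\rangle$ \cite{Lang}. Writing $(a,b)$ for the greatest common divisor, the following is known for the symplectic and spinor groups:
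\begin{itemize}
\setlength\itemsep{0.6em}
\item for $G=Sp(1)$, the number $(12,t)$ is a complete homotopy invariant of $\G_t(S^4)$ \cite{Kono};
\item for $G=Sp(2)$, the number $(40,t)$ is a complete invariant of the local homotopy types of $\G_t(S^4)$ \cite{Th2};
\item for $G=Sp(r)$, the number $(4r(2r+1),t)$ is a homotopy invariant of $\G_t(S^4)$ \cite{KK,Su};
\item for $G=Sp(r)$, $Spin(2r+1)$ or $Spin(2r+2)$ with $6\leq 2r\leq(p-1)^2+1$, the $p$-primary part of $(4r(2r+1),t)$ is a complete $p$-local invariant of $\G_t(S^4)$ \cite{KK}.
\end{itemize}
There are also partial results at the prime 2 for $Sp(3)$ \cite{Cutler}, for $Spin(6)=SU(4)$ \cite{CT}, for $Spin(7)$ and $Spin(8)$ \cite{Rea}, and for $Sp(2)$ over simply-connected 4-manifolds \cite{ST}.

The four statements in the list all involve the polynomial $4r(2r+1)$. Kishimoto and Kono \cite{KK} showed that it is the order of the restriction of $\langle\epsilon,1_{Sp(r)}\rangle$ to the quasi-projective space, and left open whether it is the order of the whole product. If it were, then it would classify the $Sp(r)$-gauge groups over $S^4$ locally in every rank. We prove that this fails in all large ranks, and by an unbounded factor. Let $\nu$ be the 2-adic valuation.

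\begin{thm}\label{thm_order}
Let $G$ be $Sp(r)$, $Spin(2r+1)$ or $Spin(2r+2)$, and let $o(G)$ be the order of $\langle\epsilon,1_G\rangle$. Then
\[
\nu(o(G))-\nu(r)\longrightarrow\infty\qquad\text{as }r\to\infty.
\]
\end{thm}

Each additional factor of 2 is visible in the homotopy types of gauge groups over $S^4$, and all but boundedly many remain visible over $M$, whatever its fundamental group. By the 2-local homotopy type of a gauge group we mean that of its identity component.

\begin{thm}\label{thm_gauge}
Let $G$ be $Sp(r)$, $Spin(2r+1)$ or $Spin(2r+2)$ with $r\geq2$. There is an integer $e=e(G,M)\geq0$ such that $\G_t(M)$ and $\G_s(M)$ have the same 2-local homotopy type if and only if $(2^e,t)=(2^e,s)$. For each fixed $M$,
\[
e(G,M)-\nu(r)\longrightarrow\infty\qquad\text{as }r\to\infty.
\]
\end{thm}

\begin{cor}\label{cor_main}
Fix $M$ and one of the three families of groups. Then:
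\begin{itemize}
\setlength\itemsep{0.6em}
\item the number of 2-local homotopy types among the $\G_t(M)$ tends to infinity with $r$;
\item for all large $r$, the groups $\G_{4r(2r+1)}(M)$ and $\G_0(M)$ are not 2-locally equivalent;
\item for every nonzero integer polynomial $q$ there are infinitely many $r$ for which $\G_{q(r)}(M)$ and $\G_0(M)$ are not 2-locally equivalent. So no invariant of the form $(q(r),t)$ is complete in all ranks.
\end{itemize}
\end{cor}

For comparison, when $r$ is odd the invariant $(4r(2r+1),t)$ separates only three 2-local types.

A null-homotopy of $t\langle\epsilon,1_{Sp(r)}\rangle$ produces a map $\Sigma^4Sp(r)\to Sp(r+4)$ whose degree on the last cohomology generator of $Sp(r)$ is essentially $t$. This is like a Bott periodicity map that hardly raises the rank. Such maps exist for unitary groups. We show that for symplectic and orthogonal groups their degrees must be highly divisible by 2, unless the rank is nearly doubled. The obstruction comes from a quaternion or dihedral 2-group $K$, its cyclic subgroup $A$ of index 2, and its standard representation $V$. The isomorphism $\Ind_A^KV\cong V\oplus V$ imposes a relation on the norm of the equivariant $J$-invariant of the map. As the rank grows, this becomes a relation between stable maps of classifying spaces, which we analyze by the Segal conjecture.

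The equivariant $J$-invariant and its use with Euler classes go back to Becker and Schultz \cite{BS} and Crabb \cite{Crabb}. The combination of James periodicity with the Segal conjecture is familiar from the theory of root invariants \cite{GM1,MR}. Distinguishing gauge groups by counting maps from test complexes is a method of Hamanaka and Kono \cite{HK}.

Section 2 contains the divisibility theorem for maps between classical groups. In Section 3 we apply it to gauge groups, first over $S^4$ and then over an arbitrary $M$.

\section{A divisibility theorem for maps between classical groups}

\subsection{The statement and a norm relation}
We treat the symplectic and spinor cases together, with the following notation.
\[
\begin{array}{c|c|c|c|c|c|c}
\F & G_n & O_n & P & T & w & v\\ \hline
\HH & Sp(n) & Sp(n) & \HH & U(1) & \text{the quaternion }\mathbf{j} & 4\\
\R & Spin(n) & O(n) & \R^2 & SO(2) & \text{a reflection} & 2
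\end{array}
\]
Thus $T$ is a circle of isometries of the $\F$-inner product space $P$, and $w$ is an isometry that conjugates each element of $T$ to its inverse. Put $V=\Hom_\F(P,\F)$, a real vector space of dimension $v$. The group $O_n$ and the isometry group of $P$ have commuting actions on $nV=\Hom_\F(P,\F^n)$. The action of $T$ makes $nV$ the standard complex representation of $O_n$. For a pointed map $F:Y\to O_n$, let $c_k(F)\in H^{2k}(\Sigma Y)$ be the Chern class of the bundle with fiber $nV$ clutched by $F$.

Let $X_m$ be the quotient by $T$ of the space of isometric embeddings $P\to\F^m$. It is $\C\PP^{2m-1}$ when $\F=\HH$ and the quadric $\sum z_k^2=0$ in $\C\PP^{m-1}$ when $\F=\R$. Let $L$ be the tautological line bundle over $X_m$ or $BT$, and let $x=c_1(L)$. We identify a point of $X_m$ with the element $J$ of the Lie algebra of $G_m$ that acts as $\sqrt{-1}\in T$ on the image of $P$ and as zero on its complement. Since $\exp(4\pi J)=1$ in $G_m$, there is a map
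\[
R:\Sigma X_{m+}\longrightarrow G_m,\qquad R(J,\theta)=\exp(4\pi\theta J),\quad\theta\in\R/\Z.
\]
Suppose that $m$ is even and $i=mv/4-j\geq1$, where $j\geq2$. Let $h_j\in H_{4i-2}(X_m)$ be the Poincar\'e dual of the power of $x$ of complementary degree. For a pointed map $F:\Sigma^4G_m\to O_n$ define
\[
d_j(F)=\langle c_{2i+2}(F\circ\Sigma^4R),\Sigma^6h_j\rangle\in\Z.
\]

\begin{thm}\label{thm_div}
Given $j\geq2$ and $b\geq0$, there are positive integers $c$ and $m_0$ with the following property. If $m$ is a positive multiple of $m_0$ and $n\leq 2m-c$, then $2^b$ divides $d_j(F)$ for every map $F:\Sigma^4G_m\to O_n$.
\end{thm}

The proof takes up the rest of this section. We use genuine equivariant spectra \cite{LMS}, omit $\Sigma^\infty$, and write $[\ ,\ ]^\Gamma$ for stable $\Gamma$-maps, $D$ for duals and $\Phi^\Gamma$ for geometric fixed points. A \emph{Borel} spectrum is an equivariant spectrum considered up to underlying equivalence.

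Let $A\subset T$ be a cyclic 2-group of order at least 4 and let $K=\langle A,w\rangle$. Let $\sigma$ be the sign representation of $K/A\cong\Z/2\Z$, and let $\Ind$ denote induction from $A$ to $K$. The element $\sqrt{-1}\in T$ commutes with $A$ and anticommutes with $w$. Hence there are isomorphisms of $K\times O_n$-representations
\begin{equation}\label{eq_ind}
\Ind(nV)\cong nV\oplus(\sigma\otimes nV)\cong nV\oplus nV.
\end{equation}
Put $E=S(\infty V)$ and $\widetilde E=S^{\infty V}$, and let $a:S^0\to S^V$ be the inclusion. The $K$-space $E$ is universal for the family of subgroups that meet $A$ trivially. In particular it is a model for $EA$. For a representation $W$, Atiyah duality gives
\begin{equation}\label{eq_dual}
D(S(W)_+)\simeq S^{1-W}\wedge S(W)_+.
\end{equation}
Including $S(kV)$ in $E$, we obtain maps
\begin{equation}\label{eq_tate}
D(S(kV)_+)\longrightarrow\Sigma E_+\wedge S^{-kV}.
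\end{equation}
The source is the cofiber of $S^{-kV}\to S^0$ and the target is the cofiber of $S^{-kV}\to\widetilde E$. So (\ref{eq_tate}) turns restriction from $S((k+1)V)$ to $S(kV)$ into multiplication by $a$.

Let $N$ be the norm functor from $A$-spectra to $K$-spectra \cite{GM2,HHR}. It is symmetric monoidal, it extends the indexed smash product $Y\mapsto Y\wedge Y$ of spaces, and it satisfies $NS^W=S^{\Ind W}$ and $\Phi^KN\simeq\Phi^A$. For a pointed $K$-space $Y$ and a stable $A$-map $y:Y\to Z$, let $\cN(y)$ be the composition
\[
Y\overset{\Delta}{\longrightarrow}NY\overset{Ny}{\longrightarrow}NZ,
\]
where $\Delta$ is the diagonal. This is natural for $K$-maps of spaces, and
\begin{equation}\label{eq_sum}
\cN(y+y')=\cN(y)+\cN(y')+\tr_A^K(y\cdot wy').
\end{equation}
If $Y$ is a suspension then its reduced diagonal is null-homotopic, so $\cN$ is additive. Since $N(E_+)\simeq E_+$, we may regard $\cN$ as a map $[Y,E_+]^A\to[Y,E_+]^K$.

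Now let $Y$ be a finite complex which is a suspension, with trivial action, and let $F:Y\to O_n$ be a pointed map. The action of $O_n$ gives a $K$-map $Y_+\wedge S^{nV}\to S^{nV}$, and so a class $u\in[Y_+,S^0]^K$. This map agrees with the projection on $Y_+\wedge S^0$. Their difference is a stable map
\[
\tilde\alpha:Y\wedge\Sigma S(nV)_+=Y\wedge S^{nV}/S^0\longrightarrow S^{nV}.
\]
By (\ref{eq_dual}) we can view $\tilde\alpha$ as a lift of $u-1$ to $[Y,S(nV)_+]^K$. Let $\alpha_K$ be its image in $[Y,E_+]^K$, and let $\alpha(F)\in[Y,E_+]^A=[Y,BA_+]$ be the restriction of $\alpha_K$. By the tom Dieck splitting, $[Y,E_+]^\Gamma\to[Y,S^0]^\Gamma$ is injective for $\Gamma=A$ and $\Gamma=K$. Therefore $\alpha_K$ and $\alpha(F)$ depend only on $u$, and do not change when $n$ is increased.

\begin{lemma}\label{lem_relation}
The class $\alpha=\alpha(F)$ has the following properties:
\begin{enumerate}
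\item $a^n\cN(\alpha)=0$ in $[Y,E_+\wedge S^{nV}]^K$;
\item for $h\in H_{2k-1}(Y)$, the class $\alpha_*h\in H_{2k-1}(BA)$ is $\langle c_k(F),\Sigma h\rangle$ times a generator.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm of the restriction of $u$ is given by the action of $F$ on $S^{\Ind(nV)}$, so it equals $u^2$ by (\ref{eq_ind}). Products of reduced classes vanish on $Y$. Hence (\ref{eq_sum}) gives
\[
\cN(\alpha)=2\alpha_K-\tr_A^K\alpha
\]
in $[Y,S^0]^K$, and so in $[Y,E_+]^K$. The right side lifts to $S(nV)_+$, on which $a^n$ is null-homotopic. This proves (1).

For (2) we may assume that $nv>2k$. Up to sign, $\tilde\alpha$ sends $(y,p)\in Y\times S(nV)$ to the loop in $S^{nV}$ that runs in along the ray through $p$ and out along the ray through $F(y)p$. These paths describe a section of the clutched bundle with fiber $nV$ over $\Sigma Y\times S(nV)/A$, equal to $p$ near the two cone points. So $\tilde\alpha$ pulls the Thom class back to the Euler class of this bundle. Up to signs, this class is $\sum_kc_k(F)\chi^{nv/2-k}$, where $\chi$ generates $H^2(BA)$. Evaluating on $\Sigma h$ and applying Poincar\'e duality in the lens space $S(nV)/A$ gives (2).
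\end{proof}

\subsection{Passing to classifying spaces}
Let $\Pi$ be the isometry group of $P\oplus P$, that is, $Sp(2)$ or $O(4)$. Let $W_1$ and $W_2$ be the universal bundles over $BT$ and $B\Pi$, with fibers $P$ and $P\oplus P$. Write $W_k^*=\Hom_\F(W_k,\F)$, and write $\Herm(W_k)=\R\oplus\eta_k$ for the bundle of self-adjoint endomorphisms, where $\eta_k$ is the traceless part. So $\eta_1=0$ when $\F=\HH$, and $\eta_1\cong L^{\otimes2}$ when $\F=\R$. For $m\geq0$ define Thom spectra
\[
Z_1(m)=BT^{\,\eta_1+m(V-W_1^*)}\qquad\text{and}\qquad Z_2(m)=B\Pi^{\,\eta_2+m(\Ind V-W_2^*)}.
\]
These are connective Borel spectra for $A$ and $K$ respectively, the groups acting through $V$ and $\Ind V\cong2V$. The bundle $W_1\times W_1$ is equivariant for the swap of $BT\times BT$, so its classifying map $BT\times BT\to B\Pi$ is Borel equivariant for the trivial action on $B\Pi$. The inclusions of block diagonal endomorphisms $\eta_1\times\eta_1\subset\sigma\oplus(\eta_1\times\eta_1)\subset\eta_2$ then give Borel $K$-maps
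\[
\mu:NZ_1(m)\longrightarrow S^\sigma\wedge NZ_1(m)\overset{\bar\mu}{\longrightarrow}Z_2(m).
\]

For $c\geq2j$ put
\begin{align*}
\cA_c(m)&=[S^4\wedge S((c+4)V)_+,\ S^{2V}\wedge Z_1(m)]^A,\\
\cT_c(m)&=[S^4\wedge S(c\sigma)_+,\ \Sigma E_+\wedge S^{-cV}\wedge Z_2(m)]^K.
\end{align*}
Since $A$ acts freely on $E$ and $K$ acts freely on $S(c\sigma)\times E$, these groups depend only on the Borel spectra. They are finitely generated, and they form inverse systems in $c$ under restriction and multiplication by $a$. We need two homomorphisms out of $\cA_c(m)$.

For $y\in\cA_c(m)$ we have the map
\[
\mu\cN(y):S^4\wedge S((c+4)V)_+\longrightarrow S^{4V}\wedge Z_2(m).
\]
Take its adjoint, apply (\ref{eq_tate}) and pull back to $S(c\sigma)_+$. This defines a homomorphism
\[
\Theta_A:\cA_c(m)\longrightarrow\cT_c(m).
\]
For a subgroup $B\subset A$ of order at least 4, let $\Theta_B(y)$ be the result of first restricting $y$ to $B$ and then carrying out the same construction with $\langle B,w\rangle$ in place of $K$.

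The homotopy orbit spectrum $Z_1(m)_{hA}$ is the Thom spectrum of a complex virtual bundle over $BT\times BA$. Let $\omega_j\in H^{4j}(Z_1(m)_{hA})$ be its Thom class times the appropriate power of $x$. Pulling back the product of $\omega_j$ and the Thom class of $2V$ defines a homomorphism
\[
\lambda_j:\cA_c(m)\longrightarrow H^{4j-4+2v}(S((c+4)V)/A)\cong\widehat H^{4j-4}(A)\cong\Z/|A|\Z.
\]

\begin{prop}\label{prop_finite}
Suppose that $m\geq c+2$ is even and $n\leq2m-c$. For every $F:\Sigma^4G_m\to O_n$ there is $y\in\cA_c(m)$ such that $\lambda_j(y)$ is $d_j(F)$ times a generator and $2\Theta_B(y)=0$ for all $B\subset A$ of order at least 4.
\end{prop}

\begin{proof}
Write $X=X_m$ and $D_1=D(\Sigma X_+)$, and let $z=\alpha(F\circ\Sigma^4R)$. Let $\hat z\in\pi_4^A(E_+\wedge D_1)$ be the adjoint of $z$. The isometric embeddings form a regular fiber of the Gram map $\Hom_\F(P,\F^m)\to\Herm(P)$, so $TX\oplus\R\oplus\Herm(W_1)\cong mW_1^*$. Atiyah duality and the map $X\to BT$ therefore give
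\[
\iota:D_1\simeq X^{\Herm(W_1)-mW_1^*}\longrightarrow S^{1-mV}\wedge Z_1(m).
\]
Composing $N\iota$ with $\bar\mu$ gives a Borel map
\[
\psi:ND_1\longrightarrow S^{1-m\Ind V}\wedge Z_2(m)=B\Pi^{\Herm(W_2)-mW_2^*}.
\]
Here $K$ acts on the source through the swap and acts trivially on the target.

\emph{Step 1}: Let $X^{(2)}\subset X\times X$ consist of the pairs of embeddings with orthogonal images. Let $K$ act on $U=X^{(2)}\times S^1\times S^1$ through the involution $\tau$ that swaps the two embeddings and the two circles. Orthogonal pairs commute in the Lie algebra, so
\[
\phi:U\longrightarrow G_m,\qquad\phi(J_1,J_2,\theta_1,\theta_2)=R(J_1,\theta_1)R(J_2,\theta_2)
\]
is $K$-invariant. Let $p_1,p_2:U_+\to\Sigma X_+$ be the projections, so that $p_2=p_1\tau$, and let $q:U_+\to X^{(2)}_+\wedge S^{1+\sigma}$ pinch the torus to its top cell. We use the same letters for the fourfold suspensions of these maps. The class $\phi^*\alpha(F)-p_1^*z-p_2^*z$ vanishes where $\theta_1=0$ and where $\theta_2=0$. By the stable splitting of the torus,
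\[
\phi^*\alpha(F)=p_1^*z+p_2^*z+q^*z'
\]
for some $z'\in[S^4\wedge X^{(2)}_+\wedge S^{1+\sigma},E_+]^A$.

We have no control over $z'$, but its norm is zero. Indeed, the diagonal of its source has $\Delta:S^\sigma\to NS^1=S^{1+\sigma}$ as a smash factor. This is the inclusion of a subrepresentation with trivial one-dimensional complement, so it is equivariantly null-homotopic.

Put $D_2=D(X^{(2)}_+\wedge S^{1+\sigma})$. Let $\zeta\in\pi_4^K(E_+\wedge D_2)$ be the image of $\cN(\hat z)$ under the restriction
\[
ND_1=D((X\times X)_+\wedge S^{1+\sigma})\longrightarrow D_2.
\]
The map $Np_1\circ\Delta$ sends $(J_1,J_2,\theta_1,\theta_2)$ to $(J_1,\theta_1)\wedge(J_2,\theta_2)$. So, after taking adjoints, $\cN(p_1^*z)=q^*\zeta$ and $\cN(p_2^*z)=q^*\tau^*\zeta$. The map $q$ has a stable equivariant section, obtained from the norm of a stable section of $S^1_+\to S^1$. Lemma~\ref{lem_relation}(1) and the additivity of $\cN$ now give
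\begin{equation}\label{eq_zeta}
a^n(\zeta+\tau^*\zeta)=0.
\end{equation}

\emph{Step 2}: Let $\xi$ be the bundle of off-diagonal self-adjoint endomorphisms of $W_1\times W_1$ over $X\times X$. The off-diagonal part of the Gram matrix is an equivariant section of $\xi$, and it vanishes transversely along $X^{(2)}$. Under Atiyah duality, $ND_1\to D_2$ is the Pontryagin--Thom collapse for $X^{(2)}\subset X\times X$. The composition
\[
(X\times X)_+\longrightarrow(X^{(2)})^\xi\longrightarrow(X\times X)^\xi
\]
is equivariantly homotopic to the zero section, by scaling the Gram section, and the same holds after twisting by a virtual bundle. By its definition $\psi$ factors through this zero section. Hence $\psi$ factors through a Borel $K/A$-map out of $D_2$. The action of the central element $\tau\in K/A$ is natural for such maps, and it is the identity on a spectrum with trivial action. So $\zeta$ and $\tau^*\zeta$ have the same image, and (\ref{eq_zeta}) gives
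\begin{equation}\label{eq_psi}
2a^n\psi\cN(\hat z)=0.
\end{equation}
This equation is to be read after pulling back to $S(c\sigma)_+$, where only Borel spectra matter.

\emph{Step 3}: Put $W=(m+2)V$ and $W'=(c+4)V\subset W$. The dimension of $\Sigma^5X_+$ is at most $mv+3\leq\dim S(W)$, so $\hat z$ lifts to $\pi_4^A(S(W)_+\wedge D_1)$. By (\ref{eq_dual}) and $\iota$, a lift gives an $A$-map
\[
y_0:S^4\wedge S(W)_+\longrightarrow S^{2V}\wedge Z_1(m).
\]
Let $y\in\cA_c(m)$ be its restriction to $S(W')$. Atiyah duality takes $\iota^*\omega_j$ to $\pm\Sigma h_j$. So $\lambda_j(y)$ is, up to sign, Poincar\'e dual in $S(W)/A$ to $z_*(\Sigma^5h_j)$. By Lemma~\ref{lem_relation}(2) it is $d_j(F)$ times a generator.

The lift of $\hat z$ also gives a lift of $\cN(\hat z)$ through $S(W)\times S(W)\subset S(\Ind W)$. The normal bundle of this inclusion is $\sigma$, so its dual is the collapse
\[
S(\Ind W)_+\longrightarrow S^\sigma\wedge(S(W)\times S(W))_+.
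\]
Under (\ref{eq_dual}), the resulting lift of $\psi\cN(\hat z)$ is therefore the map
\[
S^4\wedge S(\Ind W)_+\longrightarrow S^{4V}\wedge Z_2(m)
\]
made from this collapse, the diagonal of $S^4$, the map $Ny_0$ and $\bar\mu$. Embed $W'$ diagonally in $\Ind W$. Its sphere lies in $S(W)\times S(W)$, where the collapse is the smash product of $S^0\to S^\sigma$ with the inclusion. So the restriction to $S(W')$ is $\mu\cN(y)$. The complement of $W'$ in $\Ind W$ is $(2m-c)V$. By (\ref{eq_tate}) it follows that
\[
\Theta_A(y)=a^{2m-c}\psi\cN(\hat z),
\]
up to identifications of representation spheres, which do not affect vanishing. Since $2m-c\geq n$, equation (\ref{eq_psi}) gives $2\Theta_A(y)=0$. The restriction to $B$ of the chosen lift of $\hat z$ is a lift for $B$, so the same argument gives $2\Theta_B(y)=0$.
\end{proof}

Next we remove the dependence on $m$, by a form of James periodicity that respects norms.

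\begin{lemma}\label{lem_period}
For each $c$ there is $m_0>0$ such that, for every multiple $m$ of $m_0$, there is an isomorphism $\cA_c(m)\cong\cA_c(0)$ which preserves $\lambda_j$ up to sign and preserves the kernel of $2\Theta_B$ for each $B$.
\end{lemma}

\begin{proof}
Let $\Sph'$ be a Postnikov section of the sphere spectrum. It is an $E_\infty$-ring. The spectra $Z_k(m)$ are connective, so if the section is high enough in terms of $c$, then smashing them with $\Sph'$ changes none of the groups $\cA_c(m)$ and $\cT_c(m)$. The norms may then be formed in $\Sph'$-modules.

The assignment $\xi\mapsto\Sph'\wedge S^\xi$, for virtual vector spaces of dimension zero, is an infinite loop map $BO\to BGL_1(\Sph')$; see \cite{ABGHR}. The spectrum corresponding to the target has finitely many nonzero homotopy groups, all finite. So its identity map has some finite order $m_0$. If $m_0$ divides $m$, we can choose a null-homotopy of $\xi\mapsto\Sph'\wedge S^{m\xi}$ as an infinite loop map. It trivializes the family of modules $\Sph'\wedge S^{m\xi}$, naturally in the virtual bundle $\xi$ of rank zero.

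Apply this to $\xi_1=V-W_1^*$ over $BT\times BA$ and to $\xi_2=\Ind V-W_2^*$ over $B\Pi\times BK$. We obtain Borel equivalences $\Sph'\wedge Z_k(m)\simeq\Sph'\wedge Z_k(0)$. The pullback of $\xi_2$ to $(BT\times BT)_{hK}$ is the transfer of $\xi_1$, taken on the first factor, along the double cover
\[
BT\times BT\times BA\longrightarrow(BT\times BT)_{hK}.
\]
Because the null-homotopy is one of infinite loop maps, the trivialization of a transfer is the smash product of the trivializations on the two sheets. The map $\mu$ is the identity on these sphere factors. Hence the equivalence for $Z_2$ and the norm of the equivalence for $Z_1$ commute with $\mu$. The induced isomorphisms therefore commute with $\Theta_A$, and by naturality with each $\Theta_B$. In integral Borel cohomology the equivalence for $Z_1$ induces a Thom isomorphism over the connected space $BT\times BA$, so it preserves $\omega_j$ up to sign.
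\end{proof}

\subsection{Applying the Segal conjecture}
Let $\Gamma$ be a finite 2-group. We say that a $\Gamma$-spectrum $Z$ \emph{satisfies the Segal conjecture} if $Z\to\map(E\Gamma_+,Z)$ becomes an equivalence of $\Gamma$-spectra after 2-completion. For a compact Lie group $H$, let $B_\Gamma H$ be the classifying space of $\Gamma$-equivariant principal $H$-bundles. Its $\Gamma$-fixed set has one component $BC$ for each conjugacy class of homomorphisms $\Gamma\to H$, where $C$ is the centralizer. We use the following extension of Carlsson's theorem \cite{Carlsson}, due to May, Snaith and Zelewski; see also \cite{Rag}.

\begin{thm}[\cite{MSZ}]\label{thm_MSZ}
For a finite 2-group $\Gamma$ and a compact Lie group $H$, the suspension spectrum of $B_\Gamma H_+$ satisfies the Segal conjecture.
\end{thm}

The Borel spectra $Z_1(0)$ and $Z_2(0)$ underlie the equivariant Thom spaces
\[
Z_1=(B_AT)^{\eta_1}\qquad\text{and}\qquad Z_2=(B_K\Pi)^{\eta_2},
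\]
and $\mu$ is realized by a map of $K$-spaces $NZ_1\to Z_2$, defined in the same way as before. The fiber $S^{\eta_2}$ is a finite $\Pi$-CW-complex, so $Z_2$ is built from finitely many suspensions of spaces $B_KH_+$ with $H\subset\Pi$. Hence $Z_2$ satisfies the Segal conjecture. So does $Z_1$, and so does $S^{2V}\wedge Z_1$.

In the next three lemmas all groups are tensored with the ring $\Z_2$ of 2-adic integers. The groups concerned are finitely generated, so this agrees with 2-completing the spectra, and no $\lim^1$ terms occur. Homomorphisms such as $\cN$ are extended $\Z_2$-linearly.

\begin{lemma}\label{lem_segal}
The map $\pi_4^A(S^{2V}\wedge Z_1)\to\lim_c\cA_c(0)$ is an isomorphism. If $y\in\pi_4^A(S^{2V}\wedge Z_1)$ satisfies $\Theta_A(y)=0$ in $\cT_c(0)$ for all $c$, then $\Phi^K(\mu\cN(y))=0$.
\end{lemma}

\begin{proof}
The first statement is the Segal conjecture for $S^{2V}\wedge Z_1$, since $E$ is a model for $EA$.

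Let $g\in\pi_4^K(\widetilde E\wedge Z_2)$ be the image of $\mu\cN(y)$. The element $\Theta_A(y)$ is obtained by mapping $g$ to the cofiber of $S^{-cV}\wedge Z_2\to\widetilde E\wedge Z_2$ and pulling back to $S(c\sigma)_+$. The homotopy limit of the spectra $S^{-cV}\wedge Z_2$ is $\map(\widetilde E,Z_2)$. By the Segal conjecture, its 2-completion is trivial as an $A$-spectrum. The only isotropy group of $S(\infty\sigma)=E(K/A)$ is $A$. It follows that
\[
\lim_c\cT_c(0)\cong[S^4\wedge E(K/A)_+,(\widetilde E\wedge Z_2)^\wedge_2]^K,
\]
and by hypothesis $g$ vanishes in this group. Hence $\Phi^Ag\in\pi_4^{K/A}(\Phi^AZ_2)$ vanishes in the homotopy fixed points of the 2-completion of $\Phi^AZ_2$.

The $K/A$-spectrum $(\Sigma^\infty Z_2)^A$ satisfies the Segal conjecture because $Z_2$ does. It has $\Phi^AZ_2$ as a retract, since the composition
\[
\Sigma^\infty(Z_2^A)\longrightarrow(\Sigma^\infty Z_2)^A\longrightarrow\Phi^AZ_2
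\]
is an equivalence of $K/A$-spectra. So $\Phi^AZ_2$ satisfies the Segal conjecture as well. Therefore $\Phi^Ag=0$, and so $\Phi^Kg=0$.
\end{proof}

For a nontrivial subgroup $B\subset A$, the fixed set $Z_1^B$ is a wedge of spaces $Z_\rho$ indexed by the characters $\rho:B\to T$. Here $Z_\rho\simeq BT^{\eta_1}$ if $\rho^2=1$, and $Z_\rho\simeq BT_+$ if $\rho^2\neq1$. In the second case, for $y$ in $\pi_4^A(S^{2V}\wedge Z_1)$ or $\pi_4^A(\widetilde E\wedge Z_1)$, let
\[
\deg_\rho(y)\in\Z_2
\]
be the value of $x^2$ on the $Z_\rho$-component of the Hurewicz image of $\Phi^By$. The next lemma is where we use the fact that $K$ is not abelian.

\begin{lemma}\label{lem_marks}
If $y\in\pi_4^A(S^{2V}\wedge Z_1)$ and $2\Phi^K(\mu\cN(y))=0$, then $\deg_\rho(y)+\deg_{\rho^{-1}}(y)=0$ for every $\rho:A\to T$ with $\rho^2\neq1$.
\end{lemma}

\begin{proof}
Since $\Phi^KN\simeq\Phi^A$, the class $\Phi^K(\mu\cN(y))$ is the image of $\Phi^Ay$ under
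\[
\mu^K:Z_1^A=(NZ_1)^K\longrightarrow Z_2^K.
\]
Let $P_\rho$ be $P$ with $A$ acting through $\rho$. The map $\mu^K$ sends $Z_\rho$ to the wedge summand indexed by the $\F$-representation $\Ind P_\rho$. This representation restricts to $P_\rho\oplus P_{\rho^{-1}}$, and $w$ gives an isomorphism $P_\rho\cong P_{\rho^{-1}}$. So the characters that are sent to this summand are exactly $\rho$ and $\rho^{-1}$.

As $\rho^2\neq1$, we have $\End_A(P_\rho)=\C$ and
\[
\End_K(\Ind P_\rho)\cong\Hom_A(P_\rho,P_\rho\oplus P_{\rho^{-1}})=\C\oplus w\C.
\]
This semisimple real algebra has dimension 4, and it is not commutative because $w$ anticommutes with $\sqrt{-1}$. So it is $\HH$ or $M_2(\R)$. In the first case the centralizer is $Sp(1)$, the fixed part of $\eta_2$ is zero, and the summand is $BSp(1)_+$. In the second case the centralizer is $O(2)$, the fixed part of $\eta_2$ consists of the traceless symmetric $2\times2$ matrices, and the summand is the cofiber of $B(O(1)\times O(1))\to BO(2)$.

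In both cases $Z_\rho$ and $Z_{\rho^{-1}}$ are mapped in by identifying $T$ with a maximal torus of the centralizer, and this induces an isomorphism on $H_4(\ ;\Q)$. Up to conjugacy the two identifications differ at most by inversion, which acts trivially on $H_4(BT)$. So the rational Hurewicz image of $\Phi^K(\mu\cN(y))$ in this summand is $\deg_\rho(y)+\deg_{\rho^{-1}}(y)$ times a nonzero class.
\end{proof}

The class $\omega_j$ is an $A$-map $Z_1\to\Sigma^{4j}\map(EA_+,H\Z)$. Smashing it with $\widetilde E$ gives a homomorphism
\[
\lambda_j:\pi_4^A(\widetilde E\wedge Z_1)\longrightarrow\widehat H^{4j-4}(A).
\]
It commutes with transfers, and on $\pi_4^A(S^{2V}\wedge Z_1)$ it agrees with the earlier $\lambda_j$.

\begin{lemma}\label{lem_eval}
There is an integer $\kappa>0$, independent of $A$, with the following property. If $y\in\pi_4^A(\widetilde E\wedge Z_1)$ satisfies $\deg_\rho(y)+\deg_{\rho^{-1}}(y)=0$ for all $B\subset A$ and all $\rho:B\to T$ with $\rho^2\neq1$, then $\kappa\lambda_j(y)=0$ for all $j\geq2$.
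\end{lemma}

\begin{proof}
By the tom Dieck splitting,
\[
\pi_4^A(\widetilde E\wedge Z_1)\cong\bigoplus_{1\neq B\subset A}\ \bigoplus_{\rho:B\to T}\pi_4^s((Z_\rho)_{hA/B}).
\]
Each element of $A$ acts on $Z_\rho$ through a map of universal $T$-bundles, so it acts trivially up to homotopy. Consider the terms $H_k(A/B;\pi^s_{4-k}(Z_\rho))$, $k>0$, of the homotopy orbit spectral sequence. For odd $k$ the coefficient group is finite. For even $k$ the term is a subgroup of the torsion in the coefficient group. At most two homotopy types occur among the $Z_\rho$, so these terms have bounded order. Hence there is $\kappa'>0$, independent of $A$ and $y$, such that
\[
\kappa'y=\sum_{B,\rho}\tr_B^A(y_\rho),\qquad y_\rho\in\pi_4^s(Z_\rho).
\]

When $\rho^2\neq1$, let $n_\rho$ be the value of $x^2$ on $y_\rho$. The double coset formula gives
\[
\kappa'\deg_\rho(y)=\sum[A:B']\,n_{\rho'},
\]
where the sum is over $B'\supset B$ and $\rho':B'\to T$ extending $\rho$. Downward induction on $B$ now shows that $n_\rho+n_{\rho^{-1}}=0$ whenever $\rho^2\neq1$.

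In the $B$-equivariant cohomology of the component indexed by $\rho$, the class $x$ restricts to $x+\chi_\rho$, where $\chi_\rho\in H^2(B)$ is the Chern class of the character by which $B$ acts on $L$. If $\rho^2\neq1$ then $\omega_j$ restricts to $\delta(x+\chi_\rho)^{2j}$, where $\delta=1$ for $\F=\HH$ and $\delta=2$ for $\F=\R$. So
\[
\lambda_j(y_\rho)=\delta\binom{2j}{2}n_\rho\,\chi_\rho^{2j-2}.
\]
Since $\chi_{\rho^{-1}}=-\chi_\rho$ and $n_{\rho^{-1}}=-n_\rho$, the contributions of $\rho$ and $\rho^{-1}$ cancel. If $\rho^2=1$ then $\omega_j$ restricts to the Thom class of $\eta_1$ times a power of $x+\chi_\rho$. So $\lambda_j(y_\rho)$ is a multiple of $\chi_\rho^{2j-2}$, which is killed by 2 because $j\geq2$. Thus $\kappa=2\kappa'$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_div}]
Choose $A$ with $\nu(|A|)\geq b+\nu(\kappa)$. For $c\geq2j$ let
\[
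\Omega_c=\{y\in\cA_c(0)\otimes\Z_2\mid 2\Theta_B(y)=0\text{ for all }B,\text{ and }\kappa\lambda_j(y)\neq0\}.
\]
These sets form an inverse system of compact Hausdorff spaces. Suppose that all of them are nonempty. Then so is their limit, and by Lemma~\ref{lem_segal} a point of the limit comes from some $y\in\pi_4^A(S^{2V}\wedge Z_1)\otimes\Z_2$. For each $B\subset A$ of order at least 4, apply Lemma~\ref{lem_segal} to the restriction of $2y$ to $B$, and then apply Lemma~\ref{lem_marks}. This shows that $y$ satisfies the hypothesis of Lemma~\ref{lem_eval}. So $\kappa\lambda_j(y)=0$, which is a contradiction.

Fix $c$ with $\Omega_c$ empty. Take $m_0$ from Lemma~\ref{lem_period}, and replace it by an even multiple that is at least $c+2$. For $F$ as in the theorem, Proposition~\ref{prop_finite} and Lemma~\ref{lem_period} give $y\in\cA_c(0)$ such that $2\Theta_B(y)=0$ for all $B$ and $\lambda_j(y)$ is $d_j(F)$ times a generator. Since $y\notin\Omega_c$, the order of $A$ divides $\kappa d_j(F)$. Hence $2^b$ divides $d_j(F)$.
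\end{proof}

\begin{remark}
The bound on $n$ is sharp up to the additive constant. If $H$ is the Hopf bundle over $S^2$, then $H^{\oplus k}\oplus H^{-k}$ is trivial, so complex Bott periodicity is realized by maps $\Sigma^2U(k)\to U(k+1)$. Using this twice and returning to $\F$ gives a map $F:\Sigma^4G_m\to O_{2m+4}$. It has $d_3(F)=\pm16\delta\, i(2i+1)$ with $i=mv/4-3$, and $i$ is odd whenever 4 divides $m$.
\end{remark}

\section{Gauge groups over 4-manifolds}

From now on $G=G_n$ is $Sp(r)$, $Spin(2r+1)$ or $Spin(2r+2)$, with $r\geq2$. Write $M=M_3\cup_fD^4$, where $M_3$ is a finite 3-complex. Let $\partial:G\to\Omega^3G$ be the adjoint of $\langle\epsilon,1_G\rangle$. It has finite order because $G$ is rationally homotopy commutative.

The bundle of index $t$ is glued from trivial bundles over $M_3$ and $D^4$ by a pointed map $\epsilon_t:S^3\to G$ representing $t\epsilon$. A gauge transformation is a pair of maps $h:M_3\to G$ and $g:D^4\to G$ with $hf=\epsilon_tg\epsilon_t^{-1}$ on $S^3$. Divide $h$ by its value at the basepoint. Restriction from $D^4$ to $S^3$ is a fibration, and $\map(D^4,G)$ deforms onto the constant maps. Since $\langle t\epsilon,1_G\rangle=t\langle\epsilon,1_G\rangle$, we obtain a homotopy equivalence over $G$
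\begin{equation}\label{eq_model}
\G_t(M)\simeq\{(g,h,\ell)\mid g\in G,\ h\in\map^*(M_3,G),\ \ell\text{ a path in }\Omega^3G\text{ from }\partial(g)^t\text{ to }hf\}.
\end{equation}
Here $\G_t(M)$ maps to $G$ by evaluation, and powers are taken pointwise. Let $o(G,M)$ be the order of $\partial$ in the cokernel of the homomorphism
\begin{equation}\label{eq_coker}
f^*:[G,\map^*(M_3,G)]\longrightarrow[G,\Omega^3G].
\end{equation}
By (\ref{eq_model}), the evaluation map $\G_t(M)\to G$ has a right homotopy inverse if and only if $o(G,M)$ divides $t$. Note that $o(G,S^4)=o(G)$.

\subsection{The case when $M=S^4$}
Theorem~\ref{thm_div} applies only to ranks that are multiples of $m_0$. The following congruence carries its conclusion to the other ranks. For $r+1<2i\leq2r$, the group $H^{4i-2}(X_n;\Q)$ has basis $x^{2i-1}$. So for $\gamma\in K^0(X_n)$ and such $i$, the component of $\ch\gamma$ in this degree can be written
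\[
g_i\,\frac{x^{2i-1}}{(2i-1)!},\qquad g_i\in\Q.
\]

\begin{lemma}\label{lem_kummer}
Fix $b\geq1$. If $r$ is large enough, then for every $\gamma\in K^0(X_n)$ the numbers $g_i$ lie in $\Z_{(2)}$, and $g_i\equiv g_r\pmod{2^b}$ whenever $i\equiv r\pmod{2^b}$.
\end{lemma}

\begin{proof}
If $\F=\HH$ then $\gamma=\sum a_kL^k$ with $a_k\in\Z$, so $g_i=\sum a_kk^{2i-1}$. Modulo $2^b$, the terms with $k$ even vanish once $r\geq b$, and the other terms depend only on $i$ modulo $2^b$.

If $\F=\R$, let $\gamma'\in K^0(\C\PP^{n-1})$ be the pushforward of $\gamma$ from the quadric. Write
\[
\gamma'=(1-L^2)\sum a_kL^k+a'(1-L)+a''
\]
with integer coefficients. The quadric is disjoint from $\R\PP^{n-1}$, so $\gamma'$ restricts to zero there. On $\R\PP^{n-1}$ we have $L^2=1$, and $1-L$ has order $2^{\lfloor(n-1)/2\rfloor}=2^r$. Hence $a''=0$ and $2^r$ divides $a'$. By the Riemann--Roch formula for a hypersurface of degree 2, $\ch\gamma$ agrees outside the middle dimension with
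\[
\sum a_ke^{kx}+\frac{a'}{1+e^x}.
\]
Therefore
\[
g_i=\sum a_kk^{2i-1}-a'(2^{2i}-1)\frac{B_{2i}}{2i},
\]
where $B_{2i}$ is the Bernoulli number. Since $\nu(B_{2i})=-1$, the last term has valuation at least $r-2-\log_2r$. This exceeds $b$ for large $r$, and the first sum is treated as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_order}]
Let $t=o(G)$, and again let $\delta=1$ for $\F=\HH$ and $\delta=2$ for $\F=\R$.

\emph{Step 1}: Let $\xi_t$ be the $\F$-vector bundle of rank $n$ over $S^4$ with index $t$. A pointed right homotopy inverse $G\to\G_t(S^4)$ of the evaluation map is a family of automorphisms of $\xi_t$. It clutches an $\F$-vector bundle $\mathcal{E}$ of rank $n$ over $S^4\times\Sigma G$. Embed $\xi_t$ in the trivial bundle of rank $n+4$ and extend the automorphisms by the identity. This gives $F':S^4\times G\to O_{n+4}$. The formula $F(p,g)=F'(p,g)F'(*,g)^{-1}$ defines a map
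\[
F:\Sigma^4G\longrightarrow O_{n+4}.
\]
Stably, $\mathcal{E}$ is the sum of $\xi_t$, the standard bundle over $\Sigma G$ and the bundle clutched by $F$.

\emph{Step 2}: Pass to the associated complex bundles, and pull back to $S^4\times S^2\times X_n$ using $\Sigma R$. Let $u_4$ and $u_2$ be the cohomology generators of the two spheres and let $\beta$ be the Bott class. The first summand has $c_2=\pm\delta tu_4$. The second has reduced class $\pm2\beta(L-L^{-1})$, so its Chern class $c_{2r}$ is $\pm4u_2x^{2r-1}$. The third has reduced class $\beta^3\gamma$ for some $\gamma\in K^0(X_n)$. With $g_i$ defined from this $\gamma$, we have
\begin{equation}\label{eq_chern}
c_{2i+2}(F\circ\Sigma^4R)=\pm2i(2i+1)g_i\,u_4u_2x^{2i-1}.
\end{equation}
The class $c_{2r+2}$ of $\mathcal{E}$ is zero. For $Sp(r)$ and $Spin(2r+1)$ this holds for reasons of rank. For $Spin(2r+2)$ the class is, up to sign, the square of the Euler class, and the Euler class is divisible by $u_2$. The coefficient of $u_4u_2$ in the Whitney formula for $c_{2r+2}$ therefore gives
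\begin{equation}\label{eq_t}
4\delta t=\pm2r(2r+1)g_r.
\end{equation}

\emph{Step 3}: Fix $b\geq1$. Choose $c$ and an even $m_0$ for which Theorem~\ref{thm_div} holds with exponent $2b+2$ for all $j$ with $2\leq j\leq2^{b+1}+1$. Let $m$ be the largest multiple of $m_0$ not exceeding $n$. For large $r$ we have $n+4\leq2m-c$, so the theorem applies to the restriction of $F$ to $\Sigma^4G_m$.

The numbers $i=mv/4-j$ represent every residue modulo $2^{b+1}$, and for large $r$ they satisfy $r+1<2i\leq2r$. Choose $j$ so that $i\equiv r\pmod{2^b}$ and $\nu(i)\leq b$. The top power of $x$ takes the value $\pm\delta$ on $X_m$, so (\ref{eq_chern}) gives
\[
d_j(F|_{\Sigma^4G_m})=\pm2\delta\,i(2i+1)g_i.
\]
This is divisible by $2^{2b+2}$, and hence $\nu(g_i)\geq b$. By Lemma~\ref{lem_kummer}, $\nu(g_r)\geq b$. Now (\ref{eq_t}) shows that $\nu(t)-\nu(r)\geq b-2$ for all large $r$. As $b$ is arbitrary, the theorem follows.
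\end{proof}

\subsection{The case when $M$ is arbitrary}
We first compare $o(G,M)$ with $o(G)$, and then show that $o(G,M)$ controls the 2-local homotopy types exactly.

\begin{lemma}\label{lem_compare}
The class $\Sigma f\in\pi_4(\Sigma M_3)$ has some finite order $k(M)$, and $o(G)$ divides $k(M)\,o(G,M)$.
\end{lemma}

\begin{proof}
Since $M$ is orientable, $\Sigma M_3\to\Sigma M$ is injective in rational homology. Both spaces are rationally wedges of spheres, so this map has a rational left homotopy inverse. It kills $\Sigma f$, and so $\Sigma f$ has finite order. By adjunction, (\ref{eq_coker}) is the map
\[
(1\wedge\Sigma f)^*:[G\wedge\Sigma M_3,BG]\longrightarrow[G\wedge S^4,BG].
\]
Its image is killed by $k(M)$ and contains $o(G,M)\partial$.
\end{proof}

Write $\G_t$ for $\G_t(M)$. In the model (\ref{eq_model}), the fiber $\cF$ of $\G_t\to G$ is a topological group that does not depend on $t$. For an integer $d$, the formula $(g,h,\ell)\mapsto(g,h^d,\ell^d)$ defines a map over $G$
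\[
\Lambda_d:\G_t\longrightarrow\G_{dt}
\]
which restricts to the $d^{\text{th}}$ power map of $\cF$. Call a map $Y\to G$ \emph{$t$-liftable} if it lifts to $\G_t$. A \emph{test complex} is a finite simply-connected complex whose reduced integral homology is a finite 2-group.

\begin{lemma}\label{lem_test}
Suppose that $d$ is even and that $\G_t$ and $\G_{dt}$ have the same 2-local homotopy type. Then every map from a test complex to $G$ is $t$-liftable.
\end{lemma}

\begin{proof}
\emph{Step 1}: Let $Y$ be a test complex. Let $L_t\subset[Y,G]$ be the set of $t$-liftable classes, and let $I_t$ be the image of the connecting map $[Y,\Omega G]\to[Y,\cF]$. Evaluation is a homomorphism of topological groups, so it induces an exact sequence of finite groups, and
\[
|[Y,\G_t]|=|L_t|\cdot|[Y,\cF]|\,/\,|I_t|.
\]
The map $\Lambda_d$ shows that $L_t\subset L_{dt}$ and that $I_t$ maps onto $I_{dt}$. The left side depends only on the 2-local homotopy type of $\G_t$. Hence $L_t=L_{dt}$ for every test complex.

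\emph{Step 2}: We use induction on the highest degree in which $Y$ has homology. If this is at most 2, then $Y$ is equivalent to a 3-complex and any $y:Y\to G$ factors through $\epsilon$. The class $\partial\circ\epsilon$ lies in $\pi_6(G)$, which is zero for our groups. So $y$ is $t$-liftable.

Otherwise a homology decomposition gives $Y\simeq Y'\cup_\varphi CQ$, where $Y'$ is covered by the inductive hypothesis and $Q$ is a 2-primary Moore space which is a suspension. For $k\geq0$ let $Y_k=Y'\cup_{2^k\varphi}CQ$. This is a test complex with a map to $Y=Y_0$. Let $y_k$ be the composition of that map with $y$. A lift of $y|_{Y'}$ to $\G_t$ has an obstruction $\vartheta\in[Q,\cF]$ to extending over $Y$ as a lift, and its obstruction over $Y_k$ is $2^k\vartheta$. Since $[Q,\cF]$ is a finite 2-group, some $y_k$ is $t$-liftable.

Take the least such $k$, and suppose that $k>0$. Choose the lift on $Y'$ to be the restriction of a lift of $y_k$, so that $2^k\vartheta=0$. Its composition with $\Lambda_d$ has obstruction $2^{k-1}d\vartheta=0$ over $Y_{k-1}$. So $y_{k-1}$ is $dt$-liftable, and by Step~1 it is $t$-liftable. This contradicts the choice of $k$. Hence $k=0$.
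\end{proof}

\begin{prop}\label{prop_class}
Let $e=\nu(o(G,M))$. Then $\G_t$ and $\G_s$ have the same 2-local homotopy type if and only if $(2^e,t)=(2^e,s)$.
\end{prop}

\begin{proof}
If $d$ is odd then $\Lambda_d$ is a 2-local equivalence of identity components, by the five lemma. So the 2-local type of $\G_t$ depends only on $\nu(t)$. If $\nu(t)\geq e$, then $o(G,M)$ divides an odd multiple $dt$ of $t$. A right homotopy inverse of the evaluation map and the group multiplication then give $\G_{dt}\simeq G\times\cF$. This proves that the condition is sufficient.

Conversely, suppose that the 2-local types agree and $\nu(t)<\nu(s)$. We must show that $\nu(t)\geq e$. After replacing $s$ by an odd multiple, we have $s=dt$ with $d$ even, so Lemma~\ref{lem_test} applies.

Let $Y_\infty$ be the homotopy fiber of the localization $G\to G[1/2]$. The map $Y_\infty\to G$ is a mod 2 homology equivalence. The space $Y_\infty$ is simply-connected and its homotopy groups are countable 2-primary torsion groups, so it is the telescope of a sequence of test complexes. On each of them, the homotopy classes of lifts to $\G_t$ form a nonempty finite set. We can therefore choose compatible classes. They give a map $Y_\infty\to\G_t$ whose composition $y$ with the evaluation map is a mod 2 homology equivalence.

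By (\ref{eq_model}), $t\partial\circ y$ factors through the identity component of $\map^*(M_3,G)$. After 2-completing the targets, $y$ induces bijections on homotopy classes. So $t\partial$ lies in the image of the 2-completion of (\ref{eq_coker}), which is a homomorphism of finitely generated nilpotent groups. Thus $t\partial$ vanishes in the 2-completion of the cokernel, and $\nu(t)\geq e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gauge} and Corollary~\ref{cor_main}]
Put $e(G,M)=\nu(o(G,M))$. The classification is Proposition~\ref{prop_class}. By Lemma~\ref{lem_compare},
\[
e(G,M)\geq\nu(o(G))-\nu(k(M)),
\]
so the limit follows from Theorem~\ref{thm_order}.

There are exactly $e(G,M)+1$ types, and $\G_t(M)$ has the type of $\G_0(M)$ if and only if $\nu(t)\geq e(G,M)$. This gives the first two statements of the corollary. For the third, choose $r_0$ with $q(r_0)\neq0$. Then $\nu(q(r))$ is constant on the progression $r\equiv r_0\pmod{2^{\nu(q(r_0))+1}}$, while $e(G,M)$ tends to infinity.
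\end{proof}

\begin{remark}
The constant $c$ in Theorem~\ref{thm_div} comes from a compactness argument. For this reason our proof does not give the value of $e(G,M)$, a rate of growth, or the first $r$ for which $o(Sp(r))\neq4r(2r+1)$. A quantitative form of the Segal conjecture for quaternion and dihedral groups would be needed to extract a rate by this method.
\end{remark}

\end{document}
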